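\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{PU}{Problem 1 (\cite{dydakII}, \cite[Problem B]{chicomp})}
\newtheorem*{PC}{Problem 2 (cf. \cite{olscomp})}
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\I}{\mathbb I^{\omega}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\widehat{\mathbb Z}_{p}}

\begin{document}

\title[Universal spaces and completions for arbitrary complexes]
{Universal spaces and completions in extension theory:
arbitrary complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{universal space, completion, cohomological dimension,
Martin's axiom}
\subjclass{Primary: 55M10; Secondary: 54F45, 03E50}

\begin{abstract}
Under Martin's axiom, the following two properties of an arbitrary
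CW-complex $P$ are shown to be equivalent:
\begin{itemize}
\item
Among the separable metrizable spaces $X$ with $P\in AE(X)$ there is a
universal one.
\item
On separable metrizable spaces, $P$ is extension equivalent to a wedge
of fewer than continuum many countable complexes.
\end{itemize}
Some extra axiom is needed: for a certain abelian group $G$ of
cardinality $\aleph_1$, the existence of a universal space for
$\dim_G\le n$ is independent of ZFC. We also prove, in ZFC, that
cohomological dimension over the $p$-adic integers has no universal
spaces, and that the completion theorem for cohomological dimension
fails for some uncountable groups.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For a CW-complex $P$ let $\Cl(P)$ be the class of separable metrizable
spaces $X$ with $P\in AE(X)$. Thus $\Cl(S^n)$ is defined by
$\dim X\le n$, and $\Cl(K(G,n))$ by $\dim_GX\le n$. We study two
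questions about these classes.

\begin{PU}
For which CW-complexes $P$ does $\Cl(P)$ have a universal space, that
is, a member containing a topological copy of every member?
\end{PU}

\begin{PC}
For which CW-complexes $P$ does every member of $\Cl(P)$ have a
completion in $\Cl(P)$? Is this so for all complexes $K(G,n)$?
\end{PC}

Universal spaces were found by Dydak and Mogilski \cite{dydakmogil} for
$K(\Z,n)$, by Dydak \cite{dydakII} for finitely dominated complexes, and
by Olszewski \cite{olsuniv} for all countable complexes. Olszewski's
theorem was carried over to arbitrary weights by Levin and by Chigogidze
and Valov; see \cite{chival}. For uncountable coefficients the results
are weaker. A space with $\dim_GX\le n$ has a completion with
$\dim_G\le n$ when $G$ is countable or torsion, but for a general $G$
the bound obtained in \cite{olscomp} is $n+1$. The universal space
theorems for a general $G$ in \cite{olsuniv} and
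\cite{chival} also lose one dimension. Problem~1 has a variant in which
the universal space is required to be compact. That variant is tied to
compactifications \cite{chicomp}, \cite{karasev}, \cite{cdsvv}, and we
do not treat it here.

We solve Problem~1 under Martin's axiom (Theorem~\ref{T:main}), and both
problems under the continuum hypothesis (Corollary~\ref{C:ch}). In the
latter case a universal space exists only if $\Cl(P)=\Cl(K)$ for a
countable complex $K$, so that Olszewski's theorem has a converse.

These characterizations use axioms beyond ZFC, and for Problem~1 this is
unavoidable: it is undecidable already for one Eilenberg--MacLane complex
(Corollary~\ref{C:indep}). The two main counterexamples need no extra
axioms. Cohomological dimension over the $p$-adic integers admits
completions but has no universal spaces (Theorem~\ref{T:padic}). For a
suitable direct sum of subgroups of $\Q$ the completion theorem fails
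(Theorem~\ref{T:sums}). Hence the loss of one dimension mentioned above
cannot be avoided, either for universal spaces or for completions.

\section{Results}\label{S:results}

Spaces other than complexes are separable and metrizable, $\I$ is the
Hilbert cube, and $\cc=2^{\aleph_0}$. Homology is singular with integer
coefficients. We write MA for Martin's axiom and CH for the continuum
hypothesis, which implies MA \cite{kunen}.

The notation $P\in AE(X)$ means that maps from closed subsets of $X$ to
$P$ extend over $X$. CW-complexes are absolute neighborhood extensors for
metrizable spaces. So the homotopy extension theorem applies, and
$\Cl(P)$ depends only on the homotopy type of $P$. We may and do take all
complexes to be nonempty simplicial complexes with the weak topology. A
map from a space to a complex takes some neighborhood of each point into
a finite subcomplex, and hence takes the whole space into a countable
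one. A map $f\colon U\to\I$ is {\em $\Cl(P)$-invertible} if every map
$Z\to\I$ with $Z\in\Cl(P)$ lifts through $f$.

We use the following known facts.
\begin{itemize}
\item[(F1)]
A space which is a countable union of closed subspaces belonging to
$\Cl(P)$ belongs to $\Cl(P)$. (Extend over these subspaces in turn,
passing to a closed neighborhood after each step.)
\item[(F2)]
Zero-dimensional spaces belong to every $\Cl(P)$. If $\dim X\le n$ and
$P$ is $(n-1)$-connected, then $X\in\Cl(P)$.
\item[(F3)]
If $K$ is a countable complex, then $\Cl(K)$ has a Polish universal space
\cite{olsuniv}, \cite[Theorem 1]{chival}.
\item[(F4)]
(Lavrentiev, see \cite{kechris}.) A homeomorphism between subsets of two
Polish spaces extends to a homeomorphism between $G_\delta$-subsets. For
two given Polish spaces there are at most $\cc$ homeomorphisms between
$G_\delta$-subsets.
\end{itemize}

\begin{thm}[MA]\label{T:main}
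For an arbitrary complex $P$ these conditions are equivalent:
\begin{itemize}
\item[(a)] $\Cl(P)$ has a universal space.
\item[(b)] Some $U\in\Cl(P)$ admits an $\Cl(P)$-invertible map onto $\I$.
\item[(c)] $\Cl(P)=\Cl\bigl(\bigvee_{\beta<\kappa}K_\beta\bigr)$ for some
cardinal $\kappa<\cc$ and some countable complexes $K_\beta$.
\end{itemize}
\end{thm}

The proof rests on four propositions. We claim no novelty for the first
one. Statements of this kind are familiar (see \cite{dydakII},
\cite{drady}), and the reduction to countably many extension problems
goes back to Olszewski \cite{olscomp}. We include a proof because we need
arbitrary complexes.

\begin{pro}\label{P:basic}
Let $P$ be a complex and $X$ a space.
\begin{enumerate}
\item If $X\in\Cl(P)$, then every subspace of $X$ belongs to $\Cl(P)$.
\item If $X\in\Cl(P)$ and $\dim T=0$, then $X\times T\in\Cl(P)$.
\item If $P$ is the union of an upward directed family of subcomplexes
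belonging to $AE(X)$, then $P\in AE(X)$.
\item If $P\in AE(X)$, then every countable subcomplex of $P$ lies in a
countable subcomplex $K\in AE(X)$.
\item $\Cl(\bigvee_iK_i)=\bigcap_i\Cl(K_i)$ for every family of
complexes $K_i$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $V$ be the vertex set of $P$, let $*\notin V$, and let
$\Delta\supseteq P$ be the complex whose simplices are all finite subsets
of $V\cup\{*\}$. Call a countable family $\mathcal B$ of maps
$X\to[0,1]$ {\em rich} if for every point $x$ and every neighborhood $W$
of $x$ some $b\in\mathcal B$ equals $1$ near $x$ and vanishes off $W$.
Fix a rich family. For a finite sequence
$\tau=((b_1,v_1),\dots,(b_k,v_k))$ in $\mathcal B\times(V\cup\{*\})$ put
$C_\tau=\bigcup_jb_j^{-1}(1)$ and define
$\varphi_\tau\colon C_\tau\to\Delta$ by
\[
\varphi_\tau(x)=\sum_{j=1}^{k}
\Bigl(b_j(x)\prod_{l<j}\bigl(1-b_l(x)\bigr)\Bigr)v_j .
\]
If $\sigma$ is an initial segment of $\tau$, then
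$\varphi_\tau|C_\sigma=\varphi_\sigma$. A {\em solution} is a family of
maps $s_\tau\colon C_\tau\to P$, one for each $\tau$, such that
$s_\tau=\varphi_\tau$ on the closed set $\varphi_\tau^{-1}(P)$, and
$s_\tau|C_\sigma=s_\sigma$ whenever $\sigma$ is an initial segment of
$\tau$.

We claim that {\em $P\in AE(X)$ if and only if a solution exists}. If
$P\in AE(X)$, construct $s_\tau$ by induction on the length of $\tau$.
Here $s_\tau$ is an extension of
$s_\sigma\cup\varphi_\tau|\varphi_\tau^{-1}(P)$, where $\sigma$ is $\tau$
without its last term.

Conversely, suppose that a solution is given, and let $f\colon A\to P$ be
a map of a closed set $A\subseteq X$. For each $x\in X$ choose a pair
$(b,v)$ with $b=1$ near $x$, as follows. If $x\notin A$, take $v=*$ and
$b|A=0$. If $x\in A$, take $v\in V$ and $b$ so that $f$ maps
$A\cap\{b>0\}$ into the open star of $v$. From these pairs select a
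sequence $(b_j,v_j)$ such that the interiors of the sets $b_j^{-1}(1)$
cover $X$. The maps $s_\tau$ for the initial segments $\tau$ of this
sequence combine into a map $s\colon X\to P$. If $x\in A$ and $b_j(x)>0$,
then $v_j$ is a vertex of the smallest simplex containing $f(x)$. So, for
$\tau$ long enough, $\varphi_\tau(x)$ lies in this simplex and equals
$s(x)$. Therefore $s|A$ is linearly homotopic to $f$, and $f$ extends
over $X$. This proves the claim.

(1) Restrict $\mathcal B$ and a solution to the subspace.

(2) By (1) we may assume that $T$ is the Cantor set. The products of
members of $\mathcal B$ with characteristic functions of clopen subsets
of $T$ form a rich family on $X\times T$. The clopen sets occurring in
$\tau$ generate a finite partition of $T$. Construct $s_\tau$ inductively
so that over each member of this partition it does not depend on the
second coordinate. Each step consists of finitely many extension problems
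on $X$.

(3) In the inductive construction choose $s_\tau$ with values in one
member of the family. It suffices that this member contain the range of
$s_\sigma$ and the finite subcomplex of $P$ spanned by the vertices
occurring in $\tau$.

(4) Fix a solution. Each $s_\tau$ has its range in a countable
subcomplex. So any countable set of vertices lies in a countable set
$V'\subseteq V$ with the following property: whenever the vertices of
$\tau$ are in $V'\cup\{*\}$, the range of $s_\tau$ lies in the full
subcomplex $K$ of $P$ spanned by $V'$. These $s_\tau$ form a solution for
$K$.

(5) Each $K_i$ is a retract of the wedge, which gives one inclusion. For
the other it suffices, by (3), to consider two complexes
$K_1,K_2\in AE(X)$. Given $f\colon A\to K_1\vee K_2$, cover $X$ by closed
sets $X_1,X_2$ with $X_i\cap A=f^{-1}(K_i)$. Send $X_1\cap X_2$ to the
base point, and extend over each $X_i$ into $K_i$.
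\end{proof}

Next we show how to assemble many members of $\Cl(K)$ into a single one,
for many complexes $K$ at once. The tool is a form of Solovay's almost
disjoint coding \cite{martinsolovay}.

Fix infinite sets $a_\beta\subseteq\omega$, $\beta<\cc$, with pairwise
finite intersections. Give the set $2^{<\omega}$ of finite binary words
the discrete topology, and put
\[
\Lambda=(2^{<\omega})^{\omega},\qquad T=\Lambda\times\omega^{\omega}.
\]
Both spaces are Polish and zero-dimensional. We say that
$\lambda\in\Lambda$ {\em codes $r\in2^\omega$ at $\beta$} if the words
$\lambda(k)$, $k\in a_\beta$, have unbounded lengths, and all but
finitely many of them are initial segments of $r$.

\begin{pro}\label{P:pack}
Let $K$ be a countable complex. To each $X\subseteq\I$ belonging to
$\Cl(K)$ one can assign a point $r_K(X)\in2^\omega$ so that the following
holds. Let $\beta<\cc$, let $X_j$, $j\in J$, be any family of such
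subspaces, and let $t_j=(\lambda_j,h_j)\in T$, where $\lambda_j$ codes
$r_K(X_j)$ at $\beta$. Then the subspace
\[
Z=\bigcup\{X_j\times\{t_j\}\colon j\in J\}
\]
of $\I\times T$ belongs to $\Cl(K)$. The points $t_j$ need not be
distinct.
\end{pro}

\begin{proof}
Let $N$ be a universal space for $\Cl(K)$. Fix countable bases $\{V_i\}$
of $\I$ and $\{W_l\}$ of $N$, and choose an embedding $e_X\colon X\to N$
for each $X$. Let the digits of $r_K(X)$ record, for all pairs $(i,l)$,
which of the inclusions
\begin{equation}\label{E:code}
e_X(X\cap V_i)\subseteq W_l,\qquad e_X^{-1}(W_l)\subseteq V_i
\end{equation}
are true. Write $e_j=e_{X_j}$ and $r_j=r_K(X_j)$.

Let $F_m$ be the set of $\lambda\in\Lambda$ such that, of any two words
$\lambda(k)$ with $k\in a_\beta$ and $k\ge m$, one is an initial segment
of the other. The sets $F_m$ are closed, and each $\lambda_j$ lies in one
of them. By (F1) we may assume that all $\lambda_j$ lie in the same
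$F_m$. Then {\em every} word $\lambda_j(k)$ with $k\in a_\beta$,
$k\ge m$, is an initial segment of $r_j$. These words have unbounded
lengths, so $t_{j(\nu)}\to t_j$ implies $r_{j(\nu)}\to r_j$.

Suppose that $t_{j(\nu)}\to t_j$, $x_\nu\in X_{j(\nu)}$ and $x\in X_j$.
Then
\begin{equation}\label{E:conv}
x_\nu\to x\quad\Longleftrightarrow\quad e_{j(\nu)}(x_\nu)\to e_j(x).
\end{equation}
Indeed, given $W_l\ni e_j(x)$, choose $V_i\ni x$ such that the first
inclusion in \eqref{E:code} holds for $X_j$. It then holds for
$X_{j(\nu)}$ when $\nu$ is large, and this gives the implication from
left to right. The second inclusion gives the converse in the same way.

Applied to constant sequences, \eqref{E:conv} shows that
$(x,t_j)\mapsto(e_j(x),t_j)$ is a well defined injection
$Z\to N\times T$. Applied to all sequences, it shows that this injection
is an embedding. Now use Proposition~\ref{P:basic}(1),(2).
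\end{proof}

\begin{pro}[MA]\label{P:code}
Let $\alpha<\cc$, and let $r_\beta\in2^\omega$ for $\beta<\alpha$. Then
some $\lambda\in\Lambda$ codes $r_\beta$ at $\beta$ for every
$\beta<\alpha$.
\end{pro}

\begin{proof}
We may assume that $\alpha>0$. Consider pairs $(s,F)$, where $s$ is a
finite sequence of binary words and $F\subseteq\alpha$ is finite. Put
$(s',F')\le(s,F)$ if $s'$ extends $s$, $F'\supseteq F$, and $s'(k)$ is an
initial segment of $r_\beta$ whenever $\beta\in F$, $k\in a_\beta$ and
$|s|\le k<|s'|$. Pairs with the same $s$ are compatible, so this order
satisfies the countable chain condition.

For $\beta<\alpha$ and $l\in\omega$, let $E_{\beta,l}$ consist of the
pairs $(s,F)$ such that $\beta\in F$ and $s(k)=r_\beta|l$ for some
$k\in a_\beta$ with $k\ge l$. This set is dense. Indeed, given $(s,F)$,
add $\beta$ to $F$ and pick $k\in a_\beta$ with $k\ge\max(l,|s|)$ that
lies in no $a_\gamma$, $\gamma\in F\setminus\{\beta\}$. Extend $s$ by
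empty words up to place $k$, and put $r_\beta|l$ in place $k$.

By MA some filter meets all the sets $E_{\beta,l}$. The union of the
first coordinates of its members is the required $\lambda$.
\end{proof}

\begin{pro}[MA]\label{P:transversal}
Let $K_\beta$, $\beta<\cc$, be countable complexes. For each $\alpha<\cc$
let $Y_\alpha\subseteq\I$ belong to
$\bigcap_{\beta<\alpha}\Cl(K_\beta)$. Then there are points
$t_\alpha\in T$ such that, for every choice of points
$y_\alpha\in Y_\alpha$, the space
\[
X=\{(y_\alpha,t_\alpha)\colon\alpha<\cc\}
\]
belongs to $\bigcap_{\beta<\cc}\Cl(K_\beta)$.
\end{pro}

\begin{proof}
By Proposition~\ref{P:code} choose $\lambda_\alpha$ which codes
$r_{K_\beta}(Y_\alpha)$ at $\beta$ for all $\beta<\alpha$. Under MA every
subset of $\omega^\omega$ of cardinality less than $\cc$ is eventually
dominated by one function \cite{kunen}. So there are
$h_\alpha\in\omega^\omega$ such that, for $\beta<\alpha$, we have
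$h_\beta(k)<h_\alpha(k)$ for all large $k$. Put
$t_\alpha=(\lambda_\alpha,h_\alpha)$.

Fix $\beta$. Split $X$ into the part $X'$ where $\alpha\le\beta$ and the
part $X''$ where $\alpha>\beta$. They are cut out of $X$ by the
conditions ``$h(k)\le h_\beta(k)$ for all large $k$'' and
``$h(k)>h_\beta(k)$ for all large $k$'' on the last coordinate. Hence
both are $F_\sigma$-subsets of $X$. The space $X'$ has fewer than $\cc$
points, so it is zero-dimensional and belongs to $\Cl(K_\beta)$. The
space $X''$ lies in $\bigcup_{\alpha>\beta}Y_\alpha\times\{t_\alpha\}$,
which belongs to $\Cl(K_\beta)$ by Proposition~\ref{P:pack}. By
Proposition~\ref{P:basic}(1) and (F1), $X\in\Cl(K_\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(c) $\Longrightarrow$ (b). By Proposition~\ref{P:basic}(5),
$\Cl(P)=\bigcap_{\beta<\kappa}\Cl(K_\beta)$. Identify $\I\times\I$ with
the Hilbert cube. For each $X\subseteq\I\times\I$ belonging to $\Cl(P)$,
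use Proposition~\ref{P:code} to choose $t_X\in T$ whose first coordinate
codes $r_{K_\beta}(X)$ at $\beta$ for all $\beta<\kappa$. Let $U$ be the
union of all the sets $X\times\{t_X\}$. By Proposition~\ref{P:pack}, $U$
belongs to every $\Cl(K_\beta)$, hence to $\Cl(P)$.

Let $f\colon U\to\I$ be the projection to the first factor. Take a map
$g\colon Z\to\I$ with $Z\in\Cl(P)$; we may assume that $Z\subseteq\I$.
The set $X=\{(g(z),z)\colon z\in Z\}$ is homeomorphic to $Z$, and
$z\mapsto(g(z),z,t_X)$ lifts $g$. Taking $Z$ to be a point, we see that
$f$ is onto.

(b) $\Longrightarrow$ (a). A lift of an embedding $Z\to\I$ is an
embedding $Z\to U$.

(a) $\Longrightarrow$ (c). Let $U\subseteq\I$ be universal, and let
$\mathcal K$ be the family of countable subcomplexes $K\subseteq P$ with
$K\in AE(U)$. By Proposition~\ref{P:basic}(4), $\mathcal K$ is directed
and its union is $P$. Parts (1) and (3) of the same proposition give
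\begin{equation}\label{E:inter}
\Cl(P)=\bigcap\{\Cl(K)\colon K\in\mathcal K\}.
\end{equation}
List the members of $\mathcal K$ up to isomorphism, with repetitions
allowed, as $K_\beta$, $\beta<\cc$.

Suppose that (c) fails. Then for each $\alpha<\cc$ there is a space
$Y_\alpha\subseteq\I$ which belongs to
$\bigcap_{\beta<\alpha}\Cl(K_\beta)$ but not to $\Cl(P)$. Take points
$t_\alpha$ from Proposition~\ref{P:transversal}. List the homeomorphisms
from $G_\delta$-subsets of $\I\times T$ onto $G_\delta$-subsets of $\I$
as $g_\alpha$, $\alpha<\cc$. Since $Y_\alpha$ does not embed in $U$,
there is $y_\alpha\in Y_\alpha$ such that $g_\alpha(y_\alpha,t_\alpha)$
is either undefined or outside $U$.

The space $X=\{(y_\alpha,t_\alpha)\colon\alpha<\cc\}$ belongs to $\Cl(P)$
by \eqref{E:inter}, so it embeds in $U$. By (F4) the embedding is a
restriction of some $g_\alpha$. This contradicts the choice of
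$y_\alpha$.
\end{proof}

By (F4) and Proposition~\ref{P:basic}(1), a subspace $X$ of a Polish
space $Z$ has a completion in $\Cl(P)$ exactly when some
$G_\delta$-subset of $Z$ containing $X$ belongs to $\Cl(P)$. We use this
twice below.

\begin{cor}[CH]\label{C:ch}
Let $P$ be an arbitrary complex.
\begin{enumerate}
\item $\Cl(P)$ has a universal space if and only if $\Cl(P)=\Cl(K)$ for
some countable complex $K$. In this case it has a Polish universal space.
\item Every member of $\Cl(P)$ has a completion in $\Cl(P)$ if and only
if $\Cl(P)$ is a union of classes $\Cl(K)$ with $K$ countable.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{T:main} and (F3). The sufficiency in
(2) follows from (F3).

Suppose that completions exist, and let $X\in\Cl(P)$. List the countable
subcomplexes of $P$ belonging to $AE(X)$, up to isomorphism, as
$K_\beta$, $\beta<\omega_1$. By Proposition~\ref{P:basic}(3),(4),
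$\bigcap_\beta\Cl(K_\beta)\subseteq\Cl(P)$. The complexes
$L_\alpha=\bigvee_{\beta<\alpha}K_\beta$, $\alpha<\omega_1$, are
countable and belong to $AE(X)$. So it suffices to show that
$\Cl(L_\alpha)\subseteq\Cl(P)$ for some $\alpha$.

If not, choose $Y_\alpha\subseteq\I$ in $\Cl(L_\alpha)\setminus\Cl(P)$
for every $\alpha$, and take points $t_\alpha$ from
Proposition~\ref{P:transversal}. List the $G_\delta$-subsets of
$\I\times T$ that belong to $\Cl(P)$ as $D_\alpha$, $\alpha<\omega_1$.
Since $Y_\alpha\notin\Cl(P)$, there is $y_\alpha\in Y_\alpha$ with
$(y_\alpha,t_\alpha)\notin D_\alpha$. The set of all points
$(y_\alpha,t_\alpha)$ belongs to $\Cl(P)$ and lies in no $D_\alpha$. So
it has no completion in $\Cl(P)$, a contradiction.
\end{proof}

From now on we work in ZFC and fix $n\ge1$. Our examples come from a
non-compact version of Pontryagin's construction of surfaces by repeated
replacement of simplices.

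A {\em block} is a separable locally compact polyhedron $M$ which is a
union of $(n+1)$-simplices, together with a piecewise linear $n$-sphere
$\Sigma\subseteq M$. We build blocks from simplicial mapping cylinders of
maps between finite wedges of $n$-spheres. Such a cylinder is a compact
polyhedron of dimension at most $n+1$. We always make it a union of
$(n+1)$-simplices, by attaching an $(n+1)$-simplex along a face to each
maximal simplex of smaller dimension.

Given blocks $(M_k,\Sigma_k)$, $k\ge1$, define locally finite complexes
$Y_k$, with fixed metrics, and maps $p_k\colon Y_k\to Y_{k-1}$ as
follows. Let $Y_0=\sigma_0$ be an $(n+1)$-simplex. To obtain $Y_k$,
remove the interior of each $(n+1)$-simplex $\sigma$ of $Y_{k-1}$ and
attach a copy $M_\sigma$ of $M_k$ by a piecewise linear homeomorphism
$\Sigma_k\to\partial\sigma$. Let $p_k$ be the identity on the
$n$-skeleton of $Y_{k-1}$, and let it take
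$M_\sigma\setminus\partial\sigma$ into the interior of $\sigma$.
Subdivide $Y_k$ so finely that the images of its simplices in
$Y_0,\dots,Y_k$ have diameter less than $1/k$. The inverse limit $Y$ is a
Polish space, which we call {\em associated with} the blocks $M_k$.

Let $\pi_k\colon Y\to Y_k$ be the projections. We identify the
$n$-skeleton of $Y_k$ with its preimage, which $\pi_k$ maps
homeomorphically. An $(n+1)$-simplex $\sigma$ of $Y_k$ is called a
{\em cell of level $k$}. Its {\em children} are the cells of level $k+1$
contained in $M_\sigma$. Put $Y_\sigma=\pi_k^{-1}(\sigma)$. The following
properties are immediate from the construction.
\begin{itemize}
\item $Y_\sigma$ is the union of the sets $Y_\tau$ over the children
$\tau$ of $\sigma$.
\item The set $Y_\sigma\setminus\partial\sigma$ is open. It misses
$Y_\tau$ unless $\tau=\sigma$ or one of the two cells descends from the
other.
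\item The sets $Y_\sigma$ of a fixed level form a locally finite cover of
$Y$.
\item If $O$ is a neighborhood of $y$, then all sets $Y_\sigma\ni y$ of
sufficiently high level lie in $O$.
\end{itemize}
In particular, if $Y^0=\bigcup_\sigma\partial\sigma$ and
$Y^1=Y\setminus Y^0$, then
\begin{equation}\label{E:split}
Y=Y^0\cup Y^1,\qquad\dim Y^0\le n,\qquad\dim Y^1\le0 .
\end{equation}

\begin{pro}\label{P:blocks}
Let $Y$ be associated with blocks $(M_k,\Sigma_k)$, and let $H$ be an
abelian group.
\begin{enumerate}
\item Suppose that for each $g\in H$ there are infinitely many $k$ such
that some homomorphism $H_n(M_k)\to H$ takes $[\Sigma_k]$ to $g$. Then
$\dim_HY\le n$.
\item Suppose that for each $k$ all homomorphisms $H_n(M_k)\to H$ vanish
on $[\Sigma_k]$. Then $\chi f_*[\partial\sigma_0]=0$ for every map $f$
from $Y$ to a complex $K$ and every homomorphism
$\chi\colon H_n(K)\to H$. In particular $\dim_HY>n$ if $H\ne0$.
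\end{enumerate}
\end{pro}

\begin{proof}
(1) Put $P=K(H,n)$. We first show that any map
$u\colon\partial\sigma\to P$ extends over $Y_\sigma$. Let $u$ represent
$g\in H$. Choose $k$ greater than the level of $\sigma$, and a
homomorphism $\psi\colon H_n(M_k)\to H$ with $\psi[\Sigma_k]=g$. Let $L$
be the preimage of $\sigma$ in $Y_{k-1}$. Since $S^n$ is
$(n-1)$-connected, there is a retraction $\rho$ of the $n$-skeleton of
$L$ onto $\partial\sigma$. For each $(n+1)$-simplex $\tau$ of $L$, the
map $u\rho|\partial\tau$ represents a multiple $mg$ of $g$. The
homomorphism $m\psi$ is induced by a map $M_\tau\to P$, so
$u\rho|\partial\tau$ extends over $M_\tau$. We obtain an extension of $u$
over the preimage of $\sigma$ in $Y_k$, and we compose it with $\pi_k$.

Now let $f\colon A\to P$ be a map of a closed set $A\subseteq Y$, and
extend it over an open set $W\supseteq A$. Call a cell $\sigma$
{\em small} if $Y_\sigma\subseteq W$ or $Y_\sigma\cap A=\emptyset$. Let
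$\mathcal A$ be the set of small cells with no small ancestor. For any
$y\in Y$ there is a level $k$ at which all cells containing $\pi_k(y)$
are small. Then $y\in Y_\sigma$ for some $\sigma\in\mathcal A$. Moreover,
some neighborhood of $y$ meets no $Y_\tau$ with $\tau\in\mathcal A$ of
level greater than $k$. Thus $\{Y_\sigma\colon\sigma\in\mathcal A\}$ is a
locally finite closed cover of $Y$.

Let $A'$ be the union of the members of this cover that lie in $W$, and
let $Z=\bigcup\{\partial\sigma\colon\sigma\in\mathcal A\}$. Both sets are
closed, $A\subseteq A'$, and $\dim Z\le n$. By (F2), $f|A'$ extends over
$A'\cup Z$. Each remaining member $Y_\sigma$ of the cover meets
$A'\cup Z$ exactly in $\partial\sigma$, and meets the other members only
within $\partial\sigma$. By the preceding paragraph the map extends over
each of them, and hence over $Y$.

(2) Call a cell $\sigma$ {\em essential} if
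$\chi f_*[\partial\sigma]\ne0$. The $n$-skeleton of the subdivided block
$M_\sigma$ lies in $Y$. If no child of $\sigma$ is essential, then
$\chi f_*$, considered on the $n$-th homology of this skeleton, factors
through $H_n(M_\sigma)$. By hypothesis $\sigma$ is then not essential.

So if $\sigma_0$ is essential, there are essential cells
$\sigma_0,\sigma_1,\dots$, each a child of the preceding one. The cells
are compact and $p_k(\sigma_k)\subseteq\sigma_{k-1}$. Hence some point
$y$ lies in all the sets $Y_{\sigma_k}$. For large $k$ the set
$f(Y_{\sigma_k})$ lies in a contractible neighborhood of $f(y)$, so
$\sigma_k$ is not essential. This is a contradiction.

For the last assertion take $K=K(H,n)$ and $\chi=\operatorname{id}$. A
map $\partial\sigma_0\to K$ representing a nonzero element does not
extend over $Y$.
\end{proof}

Let $\Zp$ be the additive group of $p$-adic integers, with the discrete
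topology.

\begin{thm}\label{T:padic}
Let $p$ be a prime and $n\ge1$.
\begin{enumerate}
\item No space $U$ with $\dim_{\Zp}U\le n$ contains copies of all Polish
spaces $Y$ with $\dim_{\Zp}Y\le n$. In particular $\Cl(K(\Zp,n))$ has no
universal space.
\item Every space $X$ with $\dim_{\Zp}X\le n$ has a completion with the
same property.
\end{enumerate}
\end{thm}

\begin{proof}
Put $P=K(\Zp,n)$.

(1) Let $U\in\Cl(P)$, and let $u\colon S^n\to P$ represent
$1\in\Zp=H_n(P)$. By Proposition~\ref{P:basic}(4), $u(S^n)$ lies in a
countable subcomplex $K\in AE(U)$. Let $\chi\colon H_n(K)\to\Zp$ be
induced by the inclusion, and let $H$ be its image. Since $H$ is
countable, there is $\xi\in\Zp$ outside the subfield of $\Q_p$ generated
by $H$. Put
\[
A=\{x\in\Zp\colon p^ix\in\Z+\Z\xi\ \text{for some}\ i\ge0\}.
\]

Every homomorphism $\psi\colon A\to\Zp$ is multiplication by $\psi(1)$.
Indeed, for $x\in A$ and $j\ge1$ there is an integer $m$ with
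$x-m\in p^jA$, and so $\psi(x)\equiv m\psi(1)\equiv x\psi(1)$ modulo
$p^j$. If $\psi(A)\subseteq H$, then both $\psi(1)$ and $\xi\psi(1)$ lie
in $H$, which forces $\psi(1)=0$.

Write $A$ as the union of finitely generated, hence free, abelian groups
$\Z=A_0\subseteq A_1\subseteq\cdots$. Realize the inclusions by maps of
finite wedges of $n$-spheres. Their telescope is a block $(M,\Sigma)$
with $H_n(M)=A$ and $[\Sigma]=1$. Let $Y$ be associated with the constant
sequence of blocks $M$.

For $g\in\Zp$, multiplication by $g$ is a homomorphism $A\to\Zp$ taking
$1$ to $g$. So $Y\in\Cl(P)$ by Proposition~\ref{P:blocks}(1). If $Y$
embedded in $U$, we would have $K\in AE(Y)$. Then $u$, regarded as a map
$\partial\sigma_0\to K$, would extend over $Y$. This contradicts
Proposition~\ref{P:blocks}(2).

(2) By Proposition~\ref{P:basic}(4) we can choose countable subcomplexes
$K_1\subseteq K_2\subseteq\cdots$ of $P$, all in $AE(X)$, with the
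following two properties. First, the inclusion $K_j\to K_{j+1}$ kills the
kernel of $\pi_i(K_j)\to\pi_i(P)$ for each $i\ge0$. Second, the image of
$\pi_n(K_{j+1})$ in $\Zp$ contains $1$, as well as every element having a
nonzero integer multiple in the image of $\pi_n(K_j)$.

The union of the $K_j$ belongs to $AE(X)$. It is a complex $K(H,n)$,
where $H\subseteq\Zp$ is countable, $1\in H$, and $\Zp/H$ is torsion
free. Since $\Zp=\Z+p\Zp$, the group $\Zp/H$ is divisible, so it is a
vector space over $\Q$. By (F3), $X$ has a completion $\widetilde X$ with
$\dim_H\widetilde X\le n$. By \cite[Theorem B(c)]{dydakI},
$\dim_{\Q}\le\dim_H$ on metrizable spaces, since $H$ is not torsion. By
\cite[Theorem A]{dydakI}, an upper bound for cohomological dimension
passes to direct limits of coefficient groups. Hence
$\dim_{\Zp/H}\widetilde X\le n$. The exact sequence of coefficients now
gives $\check H^{n+1}(\widetilde X,F;\Zp)=0$ for every closed set $F$,
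that is, $\dim_{\Zp}\widetilde X\le n$.
\end{proof}

For the second example assign distinct primes $q_s$ to the nonempty words
$s\in2^{<\omega}$. For $c\in2^\omega$ let $H_c\subseteq\Q$ consist of the
fractions whose reduced denominator is square-free and is divisible by
none of the primes $q_{c|k}$, $k\ge1$. For $B\subseteq2^\omega$ put
\[
G_B=\bigoplus\{H_c\colon c\in B\}.
\]
The group $G_B$ is the direct limit of its finite subsums, and each $H_c$
is a direct summand. So \cite[Theorem A]{dydakI} gives
\begin{equation}\label{E:sum}
\Cl(K(G_B,n))=\bigcap\{\Cl(K(H_c,n))\colon c\in B\}.
\end{equation}

\begin{thm}\label{T:sums}
Let $B\subseteq2^\omega$ and $n\ge1$.
\begin{enumerate}
\item If $2^{|B|}>\cc$, in particular if $B=2^\omega$, then
$\Cl(K(G_B,n))$ has no universal space.
\item If $B$ is uncountable and contains no Cantor set, then there is a
space $X$ with $\dim_{G_B}X=n$ such that
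$\dim_{G_B}\widetilde X\ge n+1$ for every completion $\widetilde X$ of
$X$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct a Polish space $E$ and a map $E\to2^\omega$ whose
fibers $E_c$ satisfy, for every $c\in2^\omega$,
\begin{equation}\label{E:fibers}
\dim_{H_c}E_c>n,\qquad\dim_{H_c}(E\setminus E_c)\le n .
\end{equation}

For a nonempty word $s$ let $s^-$ be $s$ without its last letter. Put
$d_k(s)=q_s$ if $|s|>k$, and $d_k(s)=1$ otherwise. Take an $n$-sphere
$S_s$ for each $s\in2^{<\omega}$, and join $S_{s^-}$ to $S_s$ by the
cylinder of a map $S_{s^-}\to S_s$ of degree $d_k(s)$. This gives a block
$M_k$ with $\Sigma_k=S_\emptyset$. Let $Y$ be associated with these
blocks.

Let $R\subseteq2^{<\omega}$ be an infinite set closed under taking
initial segments. The spheres and cylinders indexed by $R$ form a block
$M_k^R\subseteq M_k$. Using only these sub-blocks at every step, we get
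subcomplexes $Y_k^R\subseteq Y_k$ and a closed subspace $Y^R\subseteq Y$
associated with the blocks $M_k^R$. A homomorphism $H_n(M_k^R)\to H$ is
the same as a family of elements $g_s\in H$, $s\in R$, with
$g_{s^-}=d_k(s)g_s$. Its value on $[\Sigma_k]$ is $g_\emptyset$. We apply
this to two kinds of sets $R$.

Let $R(c)$ be the set of initial segments of $c\in2^\omega$, and take
$H=H_c$. Then $g_\emptyset$ is divisible in $H_c$ by $q_{c|l}$ for all
$l>k$. These primes divide no denominator in $H_c$, so they all divide
the numerator of $g_\emptyset$, and $g_\emptyset=0$. By
Proposition~\ref{P:blocks}(2), $\dim_{H_c}Y^{R(c)}>n$.

For a word $w$ let $R(w)$ consist of the initial segments and the
extensions of $w$. Suppose that $w$ is not an initial segment of $c$, and
let $g\in H_c$. Take any $k\ge|w|$ so large that no $q_s$ with $|s|>k$
divides the denominator of $g$. For $s\in R(w)$ let $g_s$ be $g$ divided
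by the product of the numbers $d_k(t)$ over the nonempty initial segments
$t$ of $s$. The primes in this product are distinct, are prime to the
denominator of $g$, and are indexed by extensions of $w$. Hence
$g_s\in H_c$. By Proposition~\ref{P:blocks}(1),
$\dim_{H_c}Y^{R(w)}\le n$.

Now put $E=\{(y,c)\in Y\times2^\omega\colon y\in Y^{R(c)}\}$. For a cell
$\sigma$ of level $k$, the set
$C_\sigma=\{c\colon\sigma\subseteq Y_k^{R(c)}\}$ is clopen, because
membership in it depends on finitely many digits of $c$. So the set
$\{(z,c)\colon z\in Y_k^{R(c)}\}$ is closed, being the locally finite
union of the sets $\sigma\times C_\sigma$. It follows that $E$ is closed
in $Y\times2^\omega$, and hence Polish.

We have $E_c=Y^{R(c)}\times\{c\}$, which gives the first inequality in
\eqref{E:fibers}. The set $E\setminus E_c$ is the union of countably many
closed sets, one for each word $w\notin R(c)$, consisting of the points
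of $E$ whose second coordinate begins with $w$. The set corresponding to
$w$ lies in $Y^{R(w)}\times2^\omega$. So the second inequality follows
from Proposition~\ref{P:basic}(1),(2) and (F1).

(1) By \eqref{E:split}, each $E_c$ is the union of two sets $E_c^0$ and
$E_c^1$ of dimension at most $n$. For $\eta\colon B\to\{0,1\}$ put
\[
X_\eta=\bigcup\{E_c^{\eta(c)}\colon c\in B\}.
\]
Let $c\in B$. The closed subset $X_\eta\cap E_c$ of $X_\eta$ has
dimension at most $n$. Its complement is an $F_\sigma$-subset of $X_\eta$
contained in $E\setminus E_c$. Therefore $\dim_{H_c}X_\eta\le n$, and by
\eqref{E:sum} $\dim_{G_B}X_\eta\le n$.

Suppose that $U\subseteq\I$ is universal. Embed each $X_\eta$ in $U$, and
extend the embedding by (F4) to a homeomorphism $g_\eta$ between
$G_\delta$-subsets of $E$ and $\I$. Since $2^{|B|}>\cc$, we have
$g_\eta=g_{\eta'}$ for some $\eta\ne\eta'$. If $\eta(c)\ne\eta'(c)$, then
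$g_\eta$ embeds all of $E_c$ in $U$. This is impossible, because
$\dim_{H_c}U\le n<\dim_{H_c}E_c$.

(2) Put $X=\bigcup\{E_c\colon c\notin B\}$. By \eqref{E:sum} and
\eqref{E:fibers}, $\dim_{G_B}X\le n$. Equality holds because $X$ contains
an $n$-sphere. Let $D$ be a $G_\delta$-subset of $E$ containing $X$. The
projection of $E\setminus D$ to $2^\omega$ is an analytic subset of $B$.
An uncountable analytic set contains a Cantor set \cite{kechris}, so this
projection is countable. Hence $D$ contains $E_c$ for some $c\in B$, and
$\dim_{G_B}D>n$. Thus no completion of $X$ belongs to $\Cl(K(G_B,n))$.
\end{proof}

\begin{cor}\label{C:indep}
There is an abelian group $G$ of cardinality $\aleph_1$ such that, for
every $n\ge1$, the class of spaces $X$ with $\dim_GX\le n$
\begin{enumerate}
\item has no universal space if $2^{\aleph_0}<2^{\aleph_1}$, in
particular under CH;
\item has a universal space under MA and the negation of CH;
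\item has no Polish universal space, and is not of the form $\Cl(K)$ with
$K$ countable.
\end{enumerate}
Consequently, if ZFC is consistent, it does not decide Problem~1 for
$P=K(G,n)$, and it does not decide the statement of
Corollary~\ref{C:ch}(1).
\end{cor}

\begin{proof}
Let $B$ be a subset of cardinality $\aleph_1$ of a Bernstein set in
$2^\omega$, and let $G=G_B$. Part (1) is Theorem~\ref{T:sums}(1). Part
(2) follows from \eqref{E:sum}, Proposition~\ref{P:basic}(5) and
Theorem~\ref{T:main}. Part (3) follows from Theorem~\ref{T:sums}(2) and
(F3). The hypotheses of (1) and of (2) are each consistent with ZFC
\cite{kunen}.
\end{proof}

\end{document}
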